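\documentclass[prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ch}{H_\nu^{\pm}}
\newcommand{\meV}{\,{\rm meV}}
\begin{document}

\title{Neutrino mass ordering for arbitrary Yukawa couplings from multilepton cascades in a neutrinophilic Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flavors of the leptons from a neutrinophilic charged Higgs have been proposed as an indicator of the neutrino mass ordering, assuming a real Casas--Ibarra matrix. We show that two-body decays cannot decide the ordering in general. There are normal and inverted benchmark points with the same heavy masses and the same moduli of all nine Yukawa couplings. The missing information is carried by the Majorana interference in the decays $N_j\to N_i\ell^-\ell'^+$ of one heavy neutrino into another. We derive a sum rule that gives the modulus of every entry of the light mass matrix, up to one common factor, from charged Higgs branching ratios and mean squared dilepton masses. The sign of one combination then fixes the ordering for every complex Casas--Ibarra matrix, all CP phases and any lightest mass. Electrons and muons suffice if the lightest mass is at most 8 meV. For generic couplings the same data fix the whole Yukawa matrix up to its scale and complex conjugation. The heavy neutrinos must be resolved in mass and lighter than the charged Higgs. A lower bound on the three-body widths shows that they can compete with $N\to\ell W$ within the $\mu\to e\gamma$ limit. All results are analytic and at tree level.
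\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations require masses that the Standard Model (SM) does not provide, and an extended scalar sector can bring the origin of these masses within collider reach. In the neutrinophilic Higgs doublet model ($\nu$HDM) \cite{Ma}, the Type-I seesaw operates through a second doublet with a small vacuum expectation value (VEV). The new scalars are produced by gauge interactions and decay into heavy Majorana neutrinos $N_i$. The resulting multilepton and displaced signals have been studied at hadron and lepton colliders \cite{Guo,Huitu,Displaced,Okada,Yang}. If they are seen, the next question will be whether the new particles reproduce the light neutrino spectrum.

Ma pointed out that the decays measure the heavy masses and the magnitudes of the Yukawa couplings, and proposed to infer the light mass matrix from them \cite{Ma}. Guo {\it et al.} \cite{Guo} and Huitu, K\"arkk\"ainen, Mondal and Rai \cite{Huitu} found that inverted ordering (IO) gives more electrons than normal ordering (NO). The latter authors showed that the difference survives a detector simulation. Both analyses use degenerate heavy neutrinos and a real Casas--Ibarra matrix $R$ \cite{CI}, with $R=1$ in Ref.~\cite{Huitu}.

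Related studies of the seesaw also rely on magnitudes. For two nearly degenerate heavy neutrinos the flavor fractions allowed by NO and IO overlap, so that the ordering is identified in only part of the parameter space \cite{Liu}. For three resolved states, the nine mixing moduli can in principle fix the remaining parameters once the light spectrum and oscillation parameters are supplied \cite{Drewes}. The phases of the couplings are left unmeasured in the supersymmetric proposal of Ref.~\cite{Cheung}. In the scotogenic model, Ref.~\cite{Aristizabal} used the decays $N_j\to N_i\ell\ell'$ to identify the heavy states, but its estimate of the light mass ratio retains an ambiguity from the signs of the couplings.

In this work we remove all assumptions on the Yukawa matrix. We first construct an NO point and an IO point that no measurement of moduli can separate. We then show that the interference terms in $N_j\to N_i\ell_\alpha^-\ell_\beta^+$ are exactly the cross terms in the squared seesaw formula for $|m_{\alpha\beta}|^2$, and that each can be read from the mean of a dilepton spectrum. This gives a test of the ordering with no region of overlap.

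Two ingredients are borrowed. The sensitivity of a dilepton spectrum to the relative phase of two Majorana fermions is known from neutralino decays \cite{Choi1,Choi2}. Methods to extract the light spectrum from the $|m_{\alpha\beta}|$ or from their row sums are known in models where scalar decays measure these directly \cite{Kadastik,Davidson}. To our knowledge, the sum rule that makes the $|m_{\alpha\beta}|$ measurable in the $\nu$HDM is new.

\section{Model}

The SM is extended by a doublet $\phi_\nu$ with VEV $v_\nu\ll v=246$ GeV and by $n\ge2$ singlets. In the mass basis of the charged leptons and singlets,
\be
-{\cal L}\supset y_{\alpha i}\,\bar L_\alpha\tilde\phi_\nu P_RN_i+\frac12M_i\overline{N^c_{Ri}}N_{Ri}+{\rm h.c.}
\ee
The charged scalar $\ch$, of mass $m_\pm$, has the vertex $y_{\alpha i}\bar\ell_\alpha P_RN_iH_\nu^-+{\rm h.c.}$ As in Ref.~\cite{Huitu}, the neutral scalars $H_\nu$ and $A_\nu$ are degenerate, so that their loop contributions to the light masses cancel. We take them heavier than all the $N_i$ and assume
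\be
0<M_1<M_2<\dots<M_n<m_\pm ,
\label{spec}
\ee
with splittings that are large compared with the widths and can be resolved. We work at tree level and for narrow resonances. Charged lepton masses and corrections of relative order $v_\nu^2/v^2$ are neglected.

\subsection{Neutrino Mass Generation}

Define $A_{\alpha i}=v_\nu y_{\alpha i}/\sqrt{M_i}$. Up to an unphysical sign, the light mass matrix is
\be
m_{\alpha\beta}=\sum_iA_{\alpha i}A_{\beta i}=\sum_km_kU_{\alpha k}U_{\beta k},
\label{seesaw}
\ee
where $U$ is the PMNS matrix. The general solution is $A=U\,{\rm diag}(\sqrt{m_k})\,R$ with $R$ complex orthogonal \cite{CI}, and rectangular if $n\neq3$. We denote the lightest mass by $m_0$ and write
\be
w_{\alpha i}=|A_{\alpha i}|^2,\qquad W_\alpha=\sum_iw_{\alpha i},\qquad \tilde m_i=\sum_\alpha w_{\alpha i}.
\ee
The squared active--sterile mixings are $w_{\alpha i}/M_i$.

For the ordering tests we need only the following ranges, which contain the $3\sigma$ intervals of Ref.~\cite{NuFit}:
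\begin{gather}
69\le\Delta m^2_{21}/{\rm meV}^2\le81,\qquad 2300\le|\Delta m^2_{31}|/{\rm meV}^2\le2650,\nonumber\\
s_{12}^2\le0.35,\qquad s_{13}^2\le0.025,\qquad 0.43\le s_{23}^2\le0.60 .
\label{ranges}
\end{gather}
Here $s_{kl}=\sin\theta_{kl}$ and $c_{kl}=\cos\theta_{kl}$. The Dirac and Majorana phases are free.

\section{Constraints and Benchmark Points}

The leading flavor constraint is ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG}. In this model \cite{Guo},
\be
{\rm BR}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_\pm^4}\Big|\sum_iy_{\mu i}y_{ei}^*\,f(M_i^2/m_\pm^2)\Big|^2,
\ee
where $f(x)=(1-6x+3x^2+2x^3-6x^2\ln x)/[6(1-x)^4]$ lies between 0 and $1/6$. The Cauchy--Schwarz inequality gives a bound that does not rely on cancellations,
\be
{\rm BR}(\mu\to e\gamma)\le\frac{3\alpha_{\rm em}}{64\pi G_F^2}\,\frac{M_n^2\,W_eW_\mu}{36\,m_\pm^4v_\nu^4}.
\label{lfv}
\ee

\subsection{Two-body branching ratios}

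The relevant two-body widths are \cite{Guo}
\begin{align}
\Gamma(H_\nu^+\to\ell_\alpha^+N_i)&=\frac{m_\pm M_iw_{\alpha i}}{16\pi v_\nu^2}\Big(1-\frac{M_i^2}{m_\pm^2}\Big)^2,\label{Hw}\\
\Gamma(N_i\to\ell_\alpha W)&=\frac{M_i^2w_{\alpha i}}{8\pi v^2}\Big(1-\frac{m_W^2}{M_i^2}\Big)^2\Big(1+\frac{2m_W^2}{M_i^2}\Big),\label{Ww}
\end{align}
where the second holds for $M_i>m_W$ and includes both charges. The branching ratios of $\ch$ therefore give the $w_{\alpha i}$ up to one positive constant $\kappa$:
\be
w_{\alpha i}=\kappa\,\hat w_{\alpha i},\qquad
\hat w_{\alpha i}\equiv\frac{{\rm BR}(H_\nu^+\to\ell_\alpha^+N_i)}{M_i\,(1-M_i^2/m_\pm^2)^2}.
\label{what}
\ee
The widths for $H_\nu,A_\nu\to\nu N_i$ and $N_i\to\nu Z,\nu h$, summed over the light neutrinos, also depend on the couplings only through the $w_{\alpha i}$.

For real $R$ one has $W_\alpha=\sum_km_k|U_{\alpha k}|^2$. This is the origin of the electron excess found for IO in Refs.~\cite{Guo,Huitu}. For complex $R$ the relation fails, and we now show that no other function of the $w_{\alpha i}$ can replace it.

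\subsection{Choice of benchmark points}
\label{sec:twins}

We construct two points with $n=3$, {\bf BPN} with NO and {\bf BPI} with IO, that share all nine $w_{\alpha i}$. Both have $m_0=8\meV$, $\Delta m_{21}^2=75\meV^2$, a largest splitting of $2500\meV^2$, $|U_{ek}|^2=(0.678,0.300,0.022)$, $\theta_{23}=\pi/4$ and $\delta=3\pi/2$. With these values $\mu$--$\tau$ reflection symmetry \cite{HS} reduces the problem to real vectors. Masses are in meV during the construction. Let
\begin{gather}
\Lambda_{\rm N}={\rm diag}(8,-\sqrt{139},\sqrt{2564}),\qquad
\Lambda_{\rm I}={\rm diag}(\sqrt{2489},\sqrt{2564},8),\nonumber\\
\hat e=(\sqrt{0.678},\sqrt{0.300},\sqrt{0.022}),\qquad
\hat n_1=\frac{(-\hat e_2,\hat e_1,0)}{\sqrt{0.978}},\qquad \hat n_2=\hat e\times\hat n_1 .
\end{gather}
Define $r_\parallel$ and $r_\perp$ by
\be
2r_\parallel^2=\hat e^T(\Lambda_{\rm I}-\Lambda_{\rm N})\hat e,\qquad
2(r_\parallel^2+r_\perp^2)={\rm Tr}(\Lambda_{\rm I}-\Lambda_{\rm N}),
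\label{rr}
\ee
so that $r_\parallel\simeq4.806$ and $r_\perp\simeq2.783$. Consider the vectors $c(\chi)=r_\parallel\hat e+r_\perp(\hat n_1\cos\chi+\hat n_2\sin\chi)$. Two of them are
\be
\begin{array}{c|c|c|c}
\chi&c(\chi)&\ c^T\Lambda_{\rm N}^{-1}c\ &\ c^T\Lambda_{\rm I}^{-1}c\ \\ \hline
0&(2.416,\,4.949,\,0.713)&-1.34&0.66\\
\pi/2&(3.613,\,2.404,\,3.465)&1.38&1.88
\end{array}
\ee
By continuity the family contains a vector $c_1^{\rm N}$ with $c^T\Lambda_{\rm N}^{-1}c=-1$ and a vector $c_1^{\rm I}$ with $c^T\Lambda_{\rm I}^{-1}c=+1$. The matrices
\be
C_{\rm N}=\Lambda_{\rm N}+c_1^{\rm N}c_1^{{\rm N}\,T},\qquad C_{\rm I}=\Lambda_{\rm I}-c_1^{\rm I}c_1^{{\rm I}\,T}
\ee
are then singular. By eigenvalue interlacing each has two positive eigenvalues. Hence each can be written as $c_2c_2^T+c_3c_3^T$ with real vectors, and the pair $(c_2,c_3)$ may be rotated freely.

By Eq.~\eqref{rr}, $C_{\rm N}$ and $C_{\rm I}$ have the same trace and the same value of $\hat e^TC\hat e$. The second fact lets us rotate one pair so that $\hat e\cdot c_i^{\rm N}=\hat e\cdot c_i^{\rm I}$ for $i=2,3$. A common rotation of both pairs preserves these equalities. A common rotation by $\pi/2$ exchanges $|c_2|$ with $|c_3|$, and since the traces agree it reverses the sign of $|c_2^{\rm N}|^2-|c_2^{\rm I}|^2$. At some angle this difference vanishes. We then have
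\be
\hat e\cdot c_i^{\rm N}=\hat e\cdot c_i^{\rm I},\qquad|c_i^{\rm N}|=|c_i^{\rm I}|,\qquad i=1,2,3.
\label{match}
\ee

Let $V$ be the unitary matrix with rows $\hat e$ and $(\hat n_1\pm i\hat n_2)/\sqrt2$. Set $A_{\alpha i}=(Vc_i)_\alpha$ at both points, except that the first column of {\bf BPN} is multiplied by $\sqrt{-1}$. Then $AA^T=V\Lambda V^T$, with $\Lambda=\Lambda_{\rm N}$ or $\Lambda_{\rm I}$. This has the required masses and $|U_{ek}|$. It also has $|U_{\mu k}|=|U_{\tau k}|$, which means $\theta_{23}=\pi/4$ and $\cos\delta=0$. We conjugate $A$ if necessary to obtain $\delta=3\pi/2$. Finally,
\be
w_{ei}=(\hat e\cdot c_i)^2,\qquad w_{\mu i}=w_{\tau i}=\tfrac12\big[|c_i|^2-(\hat e\cdot c_i)^2\big],
\ee
and by Eq.~\eqref{match} these agree at the two points.

For any common $M_i$, $v_\nu$ and scalar sector, {\bf BPN} and {\bf BPI} thus have identical mixing moduli and identical two-body widths. {\bf BPI} has a real $R$, so even the kind of point studied in Ref.~\cite{Guo} can be imitated by the opposite ordering. No large cancellation is involved, since
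\be
W_e\simeq49.2\meV,\qquad W_\mu=W_\tau\simeq29.7\meV .
\label{Wnum}
\ee
The column sums are $\tilde m_1\simeq30.8\meV$ and $\tilde m_2+\tilde m_3\simeq77.69\meV$. Reality of $R$ gives $\tilde m_i\le\sqrt{2564}\meV$, so all three exceed $27\meV$.

For numerical illustration we take, at both points,
\be
M_i=(200,300,400)~{\rm GeV},\qquad m_\pm=m_{H_\nu}=m_{A_\nu}=500~{\rm GeV},\qquad v_\nu=5~{\rm MeV}.
\label{bp}
\ee
Equation~\eqref{lfv} gives ${\rm BR}(\mu\to e\gamma)<1.4\times10^{-13}$.

\section{Collider Analysis}

\subsection{Identifying the signal}

Once the degeneracy of the heavy neutrinos is lifted, the following cascade opens:
\be
H_\nu^\pm\to\ell^\pm N_j,\qquad N_j\to N_i\,\ell_\alpha^-\ell_\beta^+,\qquad N_i\to\ell W\qquad(i<j).
\label{cascade}
\ee
The middle step proceeds through a virtual $\ch$. It is of higher order in the Yukawa couplings, but the competing two-body decays are suppressed by the small mixing. Such events populate the five- and six-lepton signal regions of Ref.~\cite{Huitu}.

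Our observable is the squared invariant mass $s$ of the pair $\ell_\alpha^-\ell_\beta^+$, which ranges from 0 to $\Delta^2=(M_j-M_i)^2$. By rotational invariance its distribution does not depend on the polarization of $N_j$, and so does not depend on the production process.

\subsection{Analysis}

Since both neutrinos are Majorana particles, either lepton can be emitted first. The two diagrams carry the couplings
\be
a=y_{\alpha j}y_{\beta i}^*,\qquad b=y_{\alpha i}y_{\beta j}^* .
\ee
Their interference is proportional to ${\rm Re}(ab^*)$, and
\be
ab^*=(y_{\alpha j}y_{\beta j})(y_{\alpha i}y_{\beta i})^*=\frac{M_iM_j}{v_\nu^4}\,z_jz_i^*,\qquad z_i\equiv A_{\alpha i}A_{\beta i}.
\label{key}
\ee
The $z_i$ are the individual terms of the seesaw formula, $m_{\alpha\beta}=\sum_iz_i$. Thus the decay compares the phases of two contributions to the same entry of the light mass matrix, although it conserves the number of charged leptons.

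Appendix~\ref{app:amp} gives the spectrum
\be
\frac{d\Gamma}{ds}=\frac{M_i\,(w_{\alpha i}w_{\beta j}+w_{\alpha j}w_{\beta i})}{512\pi^3M_j^2v_\nu^4}\,\big[F(s)+\xi^{\alpha\beta}_{ij}\,G(s)\big],
\label{spectrum}
\ee
where
\be
\xi^{\alpha\beta}_{ij}=\frac{2\,{\rm Re}(ab^*)}{|a|^2+|b|^2}=\frac{2\,{\rm Re}(z_iz_j^*)}{w_{\alpha i}w_{\beta j}+w_{\alpha j}w_{\beta i}}\in[-1,1].
\label{xi}
\ee
The coefficient $\xi$ is symmetric in $i,j$ and in $\alpha,\beta$, and we set $\xi_{ii}^{\alpha\beta}=1$. The functions $F$ and $G$ depend only on the masses:
\be
F=4\rho\,(\eta\cosh\eta-\sinh\eta)+2s\Big(\frac{m_\pm^2\sinh\eta}{\rho}-\eta\Big),\qquad
G=\frac{2M_iM_j\,s\,\eta}{\rho\cosh\eta},
\label{FG}
\ee
with
\begin{gather}
\rho^2=(m_\pm^2-M_i^2)(m_\pm^2-M_j^2)+m_\pm^2s,\qquad \sinh\eta=\frac{\sqrt\lambda}{2\rho},\nonumber\\
\lambda=(\Delta^2-s)\big[(M_i+M_j)^2-s\big].
\label{rho}
\end{gather}

Appendix~\ref{app:FG} shows that $G/F$ rises strictly from 0 to 1 across the spectrum, for all masses obeying Eq.~\eqref{spec}. Let $F_k=\int s^kF\,ds$ and $G_k=\int s^kG\,ds$. It follows that $F_0>G_0$, and that
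\be
F_0G_1-F_1G_0=\frac12\iint ds\,ds'\,(s-s')\big[G(s)F(s')-G(s')F(s)\big]>0 .
\ee
The mean $\langle s\rangle=(F_1+\xi G_1)/(F_0+\xi G_0)$ is therefore strictly increasing in $\xi$, and
\be
\xi^{\alpha\beta}_{ij}=\frac{\langle s\rangle F_0-F_1}{G_1-\langle s\rangle G_0}.
\label{invert}
\ee
No absolute rate or lifetime enters this determination.

We now square the seesaw formula, $|m_{\alpha\beta}|^2=\sum_{i,j}{\rm Re}(z_iz_j^*)$, and insert Eqs.~\eqref{xi} and \eqref{what}. Using the symmetry of $\xi$ in $i,j$, we obtain the sum rule
\be
\boxed{\;|m_{\alpha\beta}|^2=\kappa^2S_{\alpha\beta},\qquad
S_{\alpha\beta}\equiv\sum_{i,j=1}^n\xi^{\alpha\beta}_{ij}\,\hat w_{\alpha i}\,\hat w_{\beta j}.\;}
\label{sumrule}
\ee
Every quantity in $S_{\alpha\beta}$ is measured, through Eqs.~\eqref{what} and \eqref{invert}. There are no exceptional couplings. Since $F_0+\xi G_0>0$, a channel is empty only if $w_{\alpha i}w_{\beta j}=w_{\alpha j}w_{\beta i}=0$, and then its $\xi$ drops out of the sum.

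The argument applies equally to any mass matrix $\sum_iL_i\,y_{\alpha i}y_{\beta i}$ whose real coefficients $L_i$ are known up to a common factor. One simply uses $\hat w_{\alpha i}\propto L_i|y_{\alpha i}|^2$. This includes the scotogenic model \cite{Scoto} with singlets lighter than its charged scalar.

\subsection{Results for the mass ordering}

The row sums $h_\alpha=\sum_\beta|m_{\alpha\beta}|^2=\sum_km_k^2|U_{\alpha k}|^2$ do not depend on $R$ or on the Majorana phases. Consider the observable
\be
{\cal D}=S_{ee}+S_{e\tau}-S_{\mu\mu}-S_{\mu\tau}.
\ee
By the sum rule and the unitarity of $U$,
\be
\kappa^2{\cal D}=h_e-h_\mu=-\Delta m^2_{31}\big(|U_{\mu3}|^2-|U_{e3}|^2\big)+\Delta m^2_{21}\big(|U_{e2}|^2-|U_{\mu2}|^2\big),
\ee
so $m_0$ cancels as well. In the ranges \eqref{ranges}, $|U_{\mu3}|^2-|U_{e3}|^2\ge0.43\times0.975-0.025>0.39$. The first term thus exceeds $897\meV^2$ in magnitude, while the second is at most $81\meV^2$. Hence
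\be
\boxed{\;\kappa^2{\cal D}<-800\meV^2\ \ \text{for NO},\qquad\kappa^2{\cal D}>+800\meV^2\ \ \text{for IO}.\;}
\label{order}
\ee
The sign of ${\cal D}$ gives the ordering for every $n$, $R$, $m_0$ and choice of CP phases. The $\tau\tau$ channel is not needed.

The remaining $\tau$ channels can be dropped for a hierarchical spectrum. Appendix~\ref{app:emu} shows that, for $m_0\le8\meV$ and again for all $R$ and all phases,
\be
S_{ee}+S_{e\mu}-S_{\mu\mu}<0\ \ \text{for NO},\qquad S_{ee}+S_{e\mu}-S_{\mu\mu}>0\ \ \text{for IO}.
\label{notau}
\ee
This covers both benchmark points. It also covers the entire model with two heavy neutrinos obeying Eq.~\eqref{spec}, where $m_0=0$ and there is only one transition to measure.

The benchmark points show what the interference adds. At {\bf BPI} all $A_{ei}$ are real, while at {\bf BPN} the entry $A_{e1}$ is imaginary. For each $j>1$ with $w_{ej}\ne0$, the coefficient $\xi^{ee}_{1j}$ is $+1$ at {\bf BPI} and $-1$ at {\bf BPN}. Such a $j$ exists because $w_{e1}=r_\parallel^2<W_e$. Two points that agree in every two-body width thus give the hardest and the softest possible $e^+e^-$ spectra.

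\subsection{Results for the mass scale and the phases}

If all six flavor channels are measured, the ratio $p_e=\sum_\beta S_{e\beta}/\sum_{\alpha\beta}S_{\alpha\beta}$ equals $h_e/\sum_km_k^2$. With the ordering known, this gives the absolute scale,
\be
\sum_km_k^2=\frac{\Delta m^2_{21}\,(3|U_{e2}|^2-1)+\Delta m^2_{31}\,(3|U_{e3}|^2-1)}{3p_e-1}.
\ee
The numerator cannot vanish in the ranges \eqref{ranges}, so the denominator does not vanish either.

The data generically fix the Yukawa matrix itself. Suppose that no entry vanishes, and choose the charged lepton phases so that $y_{\alpha1}>0$. With $\varphi_{\alpha j}=\arg y_{\alpha j}$, Eq.~\eqref{xi} and the known moduli give
\be
\cos(\varphi_{\alpha j}+\varphi_{\beta j}-\varphi_{\alpha i}-\varphi_{\beta i})
\ee
for all indices. Assume that $\sin2\varphi_{ej}\ne0$ and $\sin2(\varphi_{ej}+\varphi_{\beta j})\neq0$ for all $j\ge2$ and $\beta=\mu,\tau$. Let $\varphi'$ be a second set of phases that gives the same data.
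\begin{itemize}
\item The value of $\cos2\varphi_{ej}$ forces $\varphi'_{ej}=\sigma_j\varphi_{ej}$ with $\sigma_j=\pm1$, after a change of sign of the field $N_j$ if necessary.
\item The value of $\cos(\varphi_{ej}+\varphi_{\beta j})$ then forces $\sigma_j\varphi'_{\beta j}$ to be $\varphi_{\beta j}$ or $-2\varphi_{ej}-\varphi_{\beta j}$. The second option would shift $\cos2\varphi_{\beta j}$ by $-2\sin2\varphi_{ej}\sin2(\varphi_{ej}+\varphi_{\beta j})\ne0$, and is excluded.
\item If $\sigma_j\ne\sigma_k$, then $\cos2(\varphi_{ej}-\varphi_{ek})$ would shift by $-2\sin2\varphi_{ej}\sin2\varphi_{ek}\neq0$. All $\sigma_j$ are therefore equal.
\end{itemize}
Thus $y$ is determined up to its scale, unphysical field phases and complex conjugation. Through Eq.~\eqref{seesaw}, collider data alone then predict the light mass ratios, the mixing angles and the CP phases up to a common sign. The test of the seesaw remains meaningful after oscillation experiments have settled the ordering.

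\subsection{Rates and precision at an $e^+e^-$ collider}

The interference cannot switch off the cascade. Appendix~\ref{app:FG} gives
\be
F_0-G_0\ge\frac{8\,(M_iM_j)^{3/2}\Delta^5}{15\,(m_\pm^2-M_iM_j)^2}.
\label{Fbound}
\ee
We sum Eq.~\eqref{spectrum} over flavors using $\xi\ge-1$, and note that the phase space factor in Eq.~\eqref{Ww} is at most 1. For $M_j>m_W$ and any phases,
\be
\frac{\sum_{\alpha\beta}\Gamma(N_j\to N_i\ell_\alpha^-\ell_\beta^+)}{\sum_\alpha\Gamma(N_j\to\ell_\alpha W)}\ \ge\
\frac{\tilde m_i\,v^2}{60\pi^2v_\nu^4}\Big(\frac{M_i}{M_j}\Big)^{5/2}\frac{(M_j-M_i)^5}{(m_\pm^2-M_iM_j)^2}.
\label{ratio}
\ee
At both benchmark points this ratio exceeds 0.44 for $N_2\to N_1$, 1.2 for $N_3\to N_2$ and 8.6 for $N_3\to N_1$. The cascade is thus comparable to the usual discovery mode while $\mu\to e\gamma$ is satisfied. It falls as $v_\nu^{-4}$ and becomes rare for much larger $v_\nu$. Other modes, such as $N_j\to N_i\nu\bar\nu$, reduce the event counts but do not affect Eq.~\eqref{sumrule}.

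Ref.~\cite{Huitu} finds a pair production cross-section of 12.5 fb for $m_\pm=326$ GeV at a center-of-mass energy $E=1$ TeV. Rescaling by $(1-4m_\pm^2/E^2)^{3/2}/E^2$ gives about 5 fb for the masses \eqref{bp} at $E=1.5$ TeV, or roughly $10^4$ charged scalars per ab$^{-1}$. If one scalar is reconstructed, the momentum of the other is known. The energy of its primary lepton then identifies $N_j$ however $N_j$ decays, which is what Eq.~\eqref{what} requires. If $N_i$ is also reconstructed, $s=(p_j-p_i)^2$ is obtained without measuring a $\tau$ momentum.

Suppose that the $\hat w$ are known and each $\xi$ has an error of at most $\epsilon$. The error on $\kappa^2{\cal D}$ is then at most
\be
\epsilon\,\big[W_e(W_e+W_\tau)+W_\mu(W_\mu+W_\tau)\big].
\ee
At the benchmark points the bracket is about $5640\meV^2$ and $|\kappa^2{\cal D}|>1120\meV^2$, so $\epsilon=0.19$ guarantees the correct sign. For large ${\rm Im}\,R$ the $W_\alpha$ far exceed the light masses. The sum rule stays exact, but this tolerance shrinks as $W^{-2}$.

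For an estimate of the statistics we take the limit of small $\Delta$. The variable $x=s/\Delta^2$ then has a density proportional to $\sqrt{1-x}\,[(2+x)/3+\xi x]$. Its mean is $(6+4\xi)/(14+7\xi)$ and its standard deviation is below 0.27. A large sample of $N_{\rm ev}$ events gives $\sigma_\xi\lesssim(2+\xi)^2/\sqrt{N_{\rm ev}}$. The cases $\xi=\pm1$ have means $10/21$ and $2/7$, so about 50 $e^+e^-$ pairs separate them by five standard errors. A standard error of 0.19 on a general $\xi$ takes up to about two thousand events in that channel. These estimates assume full acceptance and no background.

\section{Summary and Conclusions}

We have asked whether charged Higgs cascades in the $\nu$HDM determine the neutrino mass ordering when nothing is assumed about the Yukawa couplings. Two-body decays do not, because points of opposite ordering can share all nine moduli. The decays between heavy neutrinos supply the missing phases. They lead to the sum rule \eqref{sumrule} and to the test \eqref{order}, which holds for every Casas--Ibarra matrix, all CP phases and any lightest mass. The same measurements give the absolute mass scale and, generically, the Yukawa matrix up to its scale and conjugation.

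The method needs every heavy neutrino to be lighter than $\ch$ and resolved in mass. It therefore does not apply to the exactly degenerate benchmarks of Ref.~\cite{Huitu}, and it does not extend the discovery reach found there. We have not computed radiative corrections, which include loop-induced $\gamma$ and $Z$ exchange in the same-flavor channels. Nor have we simulated a detector or recast LHC searches for the masses \eqref{bp}. An experimental analysis would have to correct the spectra for acceptance and for wrong lepton pairings.

\appendix

\section{Three-body amplitude}
\label{app:amp}

Consider $N_j(p_j)\to N_i(p_i)\,\ell_\alpha^-(k_1)\,\ell_\beta^+(k_2)$. Let $t=(p_i+k_2)^2$ and $u=(p_i+k_1)^2$, so that $s+t+u=M_i^2+M_j^2$. Up to a phase, the amplitude is
\be
{\cal T}=a\,\frac{[\bar u_1P_Ru_j][\bar u_iP_Lv_2]}{m_\pm^2-t}-b\,\frac{[\bar u_1P_Rv_i][\bar v_jP_Lv_2]}{m_\pm^2-u}.
\ee
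The relative sign comes from interchanging the two Majorana operators. For the interference we use $\bar u_iP_Lv_2=-\bar u_2P_Lv_i$ and $\bar v_2P_Rv_j=-\bar u_jP_Ru_2$. The spin sum of the first numerator times the conjugate of the second is then
\be
{\rm Tr}\big[\slashed k_1P_R(\slashed p_j+M_j)P_R\slashed k_2P_L(\slashed p_i-M_i)P_L\big]=-M_iM_js .
\ee
Therefore
\be
\sum|{\cal T}|^2=|a|^2\frac{(M_j^2-t)(t-M_i^2)}{(m_\pm^2-t)^2}+|b|^2\frac{(M_j^2-u)(u-M_i^2)}{(m_\pm^2-u)^2}
+\frac{2\,{\rm Re}(ab^*)\,M_iM_js}{(m_\pm^2-t)(m_\pm^2-u)},
\ee
and $d\Gamma=\sum|{\cal T}|^2\,ds\,dt/(512\pi^3M_j^3)$. At the endpoint $t=u=M_iM_j$, and the sum is proportional to $|a+b|^2$. This reproduces the known rule that the endpoint is S-wave for equal CP parities and P-wave for opposite ones \cite{Choi1,Choi2}.

The Dalitz boundary is $tu=M_i^2M_j^2$. At fixed $s$ the variable $\omega=m_\pm^2-t$ thus runs between $\rho e^{-\eta}$ and $\rho e^{\eta}$, with $\rho$ and $\eta$ as in Eq.~\eqref{rho}. The sum of the two limits is
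\be
\Sigma=2\rho\cosh\eta=2m_\pm^2-M_i^2-M_j^2+s ,
\ee
and $m_\pm^2-u=\Sigma-\omega$. The two direct terms give the same integral $F$, and the interference gives $G$:
\be
F=\int d\omega\Big[-1+\frac{\Sigma-s}{\omega}-\frac{\rho^2-m_\pm^2s}{\omega^2}\Big],\qquad
G=M_iM_js\int\frac{d\omega}{\omega(\Sigma-\omega)} .
\ee
These evaluate to Eq.~\eqref{FG}. With $|a|^2+|b|^2=M_iM_j(w_{\alpha i}w_{\beta j}+w_{\alpha j}w_{\beta i})/v_\nu^4$ we obtain Eq.~\eqref{spectrum}.

\section{Properties of the dilepton spectrum}
\label{app:FG}

From Eq.~\eqref{FG},
\be
M_iM_j\frac FG=\cosh\eta\left[\frac{2\rho^2}{s}\Big(\cosh\eta-\frac{\sinh\eta}{\eta}\Big)+\Big(m_\pm^2\frac{\sinh\eta}{\eta}-\rho\Big)\right].
\ee
As $s$ grows from 0 to $\Delta^2$, $\rho$ increases to $D\equiv m_\pm^2-M_iM_j$, the ratio $\rho^2/s$ decreases from infinity, and $\eta$ decreases to zero. The functions $\cosh\eta$, $\sinh\eta/\eta$ and $\cosh\eta-\sinh\eta/\eta$ all increase with $\eta$. Both terms in the square bracket are therefore positive and strictly decreasing in $s$, as is the prefactor. The right-hand side falls from infinity to $m_\pm^2-D=M_iM_j$. Hence $G/F$ rises strictly from 0 to 1.

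For the lower bound, $\sinh\eta\ge\eta$ and $\cosh\eta\ge1$ give
\be
F-G\ge4\rho\,(\eta\cosh\eta-\sinh\eta)+\frac{2s\eta}{\rho}(D-\rho)\ge4\rho\,(\eta\cosh\eta-\sinh\eta).
\ee
Next, $\eta\cosh\eta-\sinh\eta\ge\sinh^3\eta/(3\cosh^2\eta)$. Both sides vanish at $\eta=0$, the derivative of the left side is $\eta\sinh\eta$, and that of the right side is at most $\tanh\eta\sinh\eta$. Using $\Sigma\le2D$ and $\lambda\ge4M_iM_j(\Delta^2-s)$, we find
\be
F-G\ge\frac{2\lambda^{3/2}}{3\Sigma^2}\ge\frac{4\,(M_iM_j)^{3/2}(\Delta^2-s)^{3/2}}{3D^2}.
\ee
Integration over $s$ yields Eq.~\eqref{Fbound}.

\section{The test without $\tau$ leptons}
\label{app:emu}

Let $X^2=|m_{ee}|^2+|m_{e\mu}|^2$ and $m_0\le8\meV$. To prove Eq.~\eqref{notau} we must show that $X<|m_{\mu\mu}|$ for NO and $X>|m_{\mu\mu}|$ for IO, throughout the ranges \eqref{ranges}.

For NO,
\be
X^2\le h_e=m_1^2+|U_{e2}|^2\Delta m_{21}^2+|U_{e3}|^2\Delta m_{31}^2\le158.6\meV^2,
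\ee
so $X<12.6\meV$. We also have $|U_{\mu3}|^2>0.419$, $m_3>47.9\meV$ and $m_1<m_2<12.1\meV$. The triangle inequality gives
\be
|m_{\mu\mu}|\ge|U_{\mu3}|^2m_3-(1-|U_{\mu3}|^2)\,m_2>13.0\meV>X .
\ee

For IO, put $g_k=m_kU_{ek}$, so that $m_{e\beta}=\sum_kU_{\beta k}g_k$. Unitarity and the Lagrange identity give
\be
X^2=\sum_k|g_k|^2-\Big|\sum_kU_{\tau k}g_k\Big|^2=\sum_{k<l}\big|U_{\tau l}^*g_k-U_{\tau k}^*g_l\big|^2 .
\ee
Keep only the terms with $l=3$, and write $r=|U_{\tau3}|=c_{23}c_{13}$, which lies in $[0.62,0.76]$. The triangle inequality for two-component vectors gives $X\ge r\,c_{13}m_1-s_{13}m_3$. Since $m_3\le0.167\,m_1$, $m_2\le1.018\,m_1$ and $|U_{\mu3}|^2\ge0.975-r^2$,
\be
\frac{X}{m_1}\ge0.987\,r-0.027,\qquad
\frac{|m_{\mu\mu}|}{m_1}\le1.018-0.851\,|U_{\mu3}|^2\le0.189+0.851\,r^2 .
\ee
The difference of these bounds is concave in $r$ and exceeds 0.04 at both ends of the interval. Hence $X>|m_{\mu\mu}|$.

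\end{document}
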